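\documentclass[12pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Competing Persuaders Beyond Zero-Sum Games:\\ Full Revelation Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two senders choose conditionally independent experiments about a binary state. When payoffs are zero-sum, a simple nonlinearity condition determines whether every equilibrium reveals the state. We show that no such condition exists for general payoffs. No algorithm separates games whose equilibria are all fully revealing from games with an equilibrium that reveals almost nothing, even when utilities are continuous, piecewise linear and arbitrarily close to zero-sum. Whether competition raises or lowers information is also undecidable, and there is no computable bound on the number of signals an equilibrium needs. Genericity does not restore a characterization: every criterion made of finitely many polynomial inequalities is wrong on an open set of games.
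\end{abstract}

\section{Introduction}

When does competition among persuaders bring out the truth? Suppose two lobbyists each commission a study for a legislator. Each designs her own study, and the two are run independently. It is always an equilibrium for both to reveal everything, because neither can hide what the other discloses. Whether the legislator can count on learning the truth depends on whether there are other equilibria.

Two cases are well understood. If senders can correlate their experiments at will, the equilibrium outcomes can be read off the concave envelopes of their utilities (Gentzkow and Kamenica, 2017b). If experiments are conditionally independent and payoffs are zero-sum, Ravindran and Cui (2020) show that all finite-signal equilibria are fully revealing exactly when some utility is nonlinear on each edge of the belief simplex. But independent studies are common and exactly opposed interests are not. Ravindran and Cui observe that they cannot say in general what competition does outside the zero-sum class (their Section 6.1).

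We prove that this question has no effective answer. Theorem~\ref{thm:main} turns any computer program into a persuasion game with two senders and two states. If the program halts with output $0$, every equilibrium is fully revealing. Otherwise there is an equilibrium in which the posterior never leaves an $\eps$-neighborhood of the prior. The utilities are continuous and piecewise linear, with a fixed number of pieces, and the game is zero-sum apart from a loss of at most $\eps$. In the first case competition yields strictly more information than either sender would provide alone. In the second it can yield strictly less.

One might hope that such games are exceptional and that a simple condition covers the others. Theorem~\ref{thm:generic} and its corollary show that every semialgebraic criterion for full revelation errs on a nonempty open set of games. The equilibria behind this result survive perturbations of the utilities, and both senders strictly prefer them to full revelation.

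The reason is as follows. Under independence, log-likelihood ratios add. A sender can translate the distribution of the ratio by any amount, at the price of sometimes revealing the state. Each translation that must be unprofitable imposes a linear inequality on this distribution, and a small loss confines the distribution to a set of our choosing. Together these constraints can express linear equations among pieces of the distribution and their translates. Since logarithms of primes are rationally independent, one likelihood ratio can store several integer counters. We choose the equations so that probability must flow along the run of a machine acting on those counters. If the machine stops, the flow has nowhere to go, and the only equilibrium outcome left is full revelation.

Section 2 sets out the model. Section 3 studies zero-sum games with a deadweight loss and states the key step. Section 4 gives the main results, Section 5 examines the assumptions, and Section 6 concludes. The longer proofs are in Appendix A.

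\medskip\noindent\textbf{Related literature.}
The model is that of Ravindran and Cui (2020), which builds on Kamenica and Gentzkow (2011). Our Lemma~\ref{lem:eq} adapts their Lemma 1, and their Appendix C considers games in which withholding information destroys surplus. Dworczak and Pavan (2022) and Li and Rong (2024) obtain related disclosure results under opposed interests. Gentzkow and Kamenica (2017a) identify the information environments in which competition never yields less information than collusion. Li and Norman (2018) show by example that adding an independent sender can reduce information. In Au and Kawai (2020) and Teja, Ghalme and Gujar (2026), senders control different components of the state, which is a different problem.

The closest computational work is Hossain et al.\ (2024). With a given finite signal space, they prove that best responses are NP-hard to compute when there are many states, and that finding an equilibrium is PPAD-hard under certain tie-breaking rules. Those problems remain decidable. Ours is not, although it has two states and tie-breaking plays no role.

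Several of our tools are borrowed. The description of independent experiments by convolution is classical (see Mu et al., 2021). Counter machines, and the coding of counters by powers of primes, go back to Minsky (1961). Ummels and Wojtczak (2011) use counter machines to prove undecidability for equilibria of stochastic games; our game has a single round. Narendran (1996) and Dong (2023) study the decidability of linear equations in polynomials with nonnegative coefficients, which resemble the equations we use.

\section{Model}

The state is $\omega\in\{0,1\}$ and the common prior is $1/2$. Two senders simultaneously choose experiments. An experiment is a pair of distributions, one for each state, on a signal space of the sender's choice. The two signals are independent conditional on $\omega$. A receiver observes the experiments and the signals and forms the posterior $\beta=\Pr(\omega=1)$. Sender $i$ then receives $u_i(\beta)$. We study Nash equilibria. An equilibrium is \emph{fully revealing} if $\beta\in\{0,1\}$ almost surely, and \emph{finite-signal} if both experiments have finitely many signals. A lottery over experiments is itself an experiment, so mixed strategies are covered.

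\medskip\noindent\textbf{Utilities.}
Adding an affine function to $u_i$ changes expected payoffs by a constant. We therefore set $u_i(0)=u_i(1)=0$, so that full revelation pays zero. Let $\G_m$ be the set of games $(u_1,u_2)$ in which both utilities are continuous and are affine between $m$ interior breakpoints. Listing the breakpoints and the $2m$ values taken there identifies $\G_m$ with an open subset of $\R^{3m}$. A game is \emph{rational} if these numbers are.

\medskip\noindent\textbf{Scores.}
Fix a rational base $b>1$. The \emph{score} of a signal is the base-$b$ logarithm of its likelihood ratio in favor of state 1. An infinite score reveals the state. We describe sender $i$'s experiment by the distribution $\mu_i$ of its score in state 0, restricted to finite scores. In state 1 the finite scores then have distribution $b^s\mu_i(ds)$. The strategy set is
\[
\K=\Big\{\mu\ge0:\ \int d\mu\le1,\ \int b^s\,d\mu(s)\le1\Big\},
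\]
where any missing probability goes to revealing signals. Scores add across senders, and total score $s$ gives the posterior $b^s/(1+b^s)$. Hence expected payoffs are
\begin{equation}\label{eq:payoff}
U_i=\frac12\iint v_i(s+t)\,d\mu_1(s)\,d\mu_2(t),\qquad
v_i(s)=(1+b^s)\,u_i\Big(\frac{b^s}{1+b^s}\Big).
\end{equation}
Each $v_i$ is bounded. The state is fully revealed if and only if the convolution $\mu_1*\mu_2$ is zero. Throughout, measures are finite and nonnegative unless stated otherwise, $|\mu|$ is total mass, and $\delta_x$ is the unit mass at $x$.

Let $\Lambda=\{s:b^s\text{ is rational}\}$, a dense subgroup of $\R$ that contains $\Z$. A continuous function on $\R$ is \emph{polygonal} if it is piecewise affine in $b^s$, with rational coefficients and a discrete set of breakpoints in $\Lambda$. Rational linear combinations, minima, and translations by elements of $\Lambda$ preserve this property. By \eqref{eq:payoff}, rational games correspond exactly to pairs of polygonal functions with finitely many pieces that are proportional to $b^s$ near $-\infty$ and constant near $+\infty$. To \emph{interpolate} always means to do so affinely in $b^s$.

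\medskip\noindent\textbf{Programs.}
Fix a standard numbering of Turing machines. Let $T(n)\le\infty$ be the running time of program $n$ on input $n$. Put $n$ in $H_0$ if this computation halts with output $0$, in $H_1$ if it halts with another output, and in $H_\infty$ if it never halts. No program that always halts can output $1$ on $H_0$ and $0$ on $H_1$, as one sees by running it on its own number.

\section{Zero-Sum Games with a Deadweight Loss}

We begin with games in which $u_1+u_2\le0$. These are zero-sum games, except that some surplus may be lost when the state stays hidden. Say that a measure $\mu$ \emph{passes} a function $f$ if
\[
\int f(x+s)\,d\mu(s)\le0\qquad\text{for every }x\in\R.
\]
This property is unaffected by translating $\mu$ or $f$. If $\mu$ passes $f$, so does $\mu*\mu'$ for any measure $\mu'$.

\begin{lemma}\label{lem:eq}
Suppose $u_1+u_2\le0$. Then $(\mu_1,\mu_2)$ is an equilibrium if and only if
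\begin{enumerate}
\item $\mu_1*\mu_2$ is concentrated on $\{v_1+v_2=0\}$, and
\item $\mu_2$ passes $v_1$ and $\mu_1$ passes $v_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each sender can secure zero by revealing the state. In equilibrium, therefore, $U_1=U_2=0$, which gives (1). The deviations $\min(1,b^{-x})\,\delta_x\in\K$ give (2). Conversely, (2) says that no strategy pays either sender more than zero. By (1) we have $U_1+U_2=0$, so both receive zero.
\end{proof}

The deviations in this proof have at most two signals. So a finite-signal profile in such a game is an equilibrium against all deviations as soon as it is one against finite-signal deviations.

\subsection{Analysis}

Let $Z=\{v_1+v_2=0\}$. By Lemma~\ref{lem:eq}, an equilibrium that hides information produces a nonzero measure on $Z$ that passes $v_2$. The next result shows that the existence of such a measure can encode any computation. It is the key step of the paper.

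\begin{prop}\label{prop:test}
There is an integer $D$ with the following property. For each rational $b>1$ there are a polygonal function $V$ and a computable sequence of sets $Z_n\subseteq[0,D-1]$ such that:
\begin{enumerate}
\item[(a)] If $n\in H_0$, no nonzero measure on $Z_n$ passes $V$.
\item[(b)] If $n\notin H_0$, some probability measure on $Z_n$ passes $V$. If $n\in H_1$, it can be chosen with finite support.
\item[(c)] A nonzero measure on $Z_n$ that passes $V$ has at least $T(n)$ atoms.
\item[(d)] The points $0$ and $10$ belong to $Z_n$, and each is at distance at least $10$ from the rest of $Z_n$. No other two points of $Z_n$ differ by $10$. A probability measure on $Z_n$ that passes $V$ gives each of these two points mass at least $1/D$.
\end{enumerate}
The function $V$ vanishes outside $(0,D)$, satisfies $|V|\le1$, and takes both the value $-1$ and a positive value. Each $Z_n$ is a finite union of points and closed intervals, with endpoints in $\Lambda$, and the number of endpoints does not depend on $n$.
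\end{prop}

Here is the idea. The set $Z_n$ consists of widely spaced pieces. A measure on $Z_n$ is thus a list of measures, one per piece, and we regard each as a measure on the circle $\R/\Z$. Certain translations align all the pieces with a block of $V$. The resulting inequalities enforce a linear equation among rotated copies of these measures. Every other translation either misses the blocks or moves one of the heavy atoms at $0$ and $10$ to a region where $V=-1$, so it imposes nothing further.

A point of the circle represents a vector of counters, and changing a counter is an irrational rotation. One group of equations says that mass at a configuration of a machine requires mass at a next configuration. A second group ensures that only legal moves can carry that mass. The only source is the atom at $0$, so a nonzero solution exists exactly when the machine runs forever.

\section{Main Result}

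\begin{theorem}\label{thm:main}
Fix a rational $\eps\in(0,1)$. There are an integer $m$, a function $u$ with $\max|u|=1$, and a computable sequence of functions $c_n$ with $0\le c_n\le\eps$, such that each
\[
G_n=(u_1,u_2)=(-u-c_n,\ u)
\]
is a rational game in $\G_m$ and the following hold.
\begin{enumerate}
\item[(a)] If $n\in H_0$, every equilibrium of $G_n$ is fully revealing.
\item[(b)] If $n\notin H_0$, then $G_n$ has an equilibrium in which $|\beta-1/2|\le\eps$ with probability one. If $n\in H_1$, this equilibrium can be taken to be finite-signal.
\item[(c)] In an equilibrium of $G_n$ that is not fully revealing, at least $T(n)$ distinct posteriors have positive probability.
\end{enumerate}
\end{theorem}

Sender 2's utility is a translate of $V$, and the loss vanishes on many widely spaced copies of $Z_n$. In the equilibrium of part (b), sender 1 plays a measure that passes $V$, which leaves sender 2 nothing to gain. Sender 2 spreads the total score over the copies. Sender 1 can then bring at most one copy to a region she likes, while she bears the loss on all of them. This is why an arbitrarily small loss is enough.

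\begin{corollary}\label{cor:undec}
No algorithm halts on every rational game in $\G_m$, accepts when all equilibria are fully revealing, and rejects when some finite-signal equilibrium keeps the posterior within $\eps$ of the prior. In particular, it is undecidable whether all equilibria are fully revealing, with or without the restriction to finite signals.
\end{corollary}

\begin{proof}
Applied to $G_n$, such an algorithm would separate $H_0$ from $H_1$.
\end{proof}

Part (c) has two further consequences. First, among games with a finite-signal equilibrium that hides information, no computable function of the game bounds the number of signals needed. Such a function would give a computable bound on $T(n)$ for $n\in H_1$ and make $H_1$ decidable. A single sender, by contrast, needs only two signals.

Second, the restriction to finite signals matters. For $n\in H_\infty$, every finite-signal equilibrium of $G_n$ is fully revealing, yet another equilibrium reveals almost nothing. Indeed the finite-signal equilibria of $G_n$ are all fully revealing exactly when $n\notin H_1$. This set is not recursively enumerable, so no sound system of checkable proofs certifies all games with that property.

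\subsection{Single receiver with finite actions}

Every game in $\G_m$ arises from a receiver with $m+1$ actions. Assign one action to each interval between consecutive breakpoints, counting $0$ and $1$ as breakpoints. Let the receiver's expected payoff from that action be the affine function of $\beta$ that agrees with $\beta^2$ at the ends of the interval. Let sender $i$'s expected payoff be the affine function that agrees with $u_i$ on the interval. The payoffs in the two states are the values of these functions at $0$ and $1$.

Each action is then optimal exactly on its own interval. Where two actions are optimal, they give each sender the same expected payoff, because $u_i$ is continuous. So Corollary~\ref{cor:undec} holds for a receiver with a fixed number of actions and rational payoffs, under every tie-breaking rule.

\subsection{Competition and information}

We now compare competition with persuasion by one sender, ranking outcomes by Blackwell's order. Call an experiment a \emph{monopoly experiment} if it is optimal for one of the two senders when the other is absent.

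\begin{prop}\label{prop:comp}
Consider the games $G_n$ constructed for Theorem~\ref{thm:main}. If $n\in H_0$, every equilibrium is strictly more informative than every monopoly experiment. If $n\notin H_0$, the equilibrium in part (b) is strictly less informative than every monopoly experiment.
\end{prop}

Thus no algorithm determines whether bringing in a rival can hurt the receiver. Adding further rivals does not change this. Suppose any number of senders join $G_n$, each with utility $u_1$ or $u_2$. Equilibrium payoffs are still zero, so the aggregate measure is concentrated on $\{v_1+v_2=0\}$ and passes $v_2$. That is all the proof of part (a) uses. Part (b) persists with the newcomers silent, because $\mu_1*\mu_2$ passes both $v_1$ and $v_2$.

\subsection{Generic games}

In Theorem~\ref{thm:main} both senders are indifferent among all equilibria, and the games are not generic. The next result shows that the difficulty extends to open sets of games and to equilibria that the senders strictly prefer.

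\begin{theorem}\label{thm:generic}
Fix a rational $\eps\in(0,1)$. There are an integer $m$ and a computable sequence of rational games $G'_n\in\G_m$ such that:
\begin{enumerate}
\item[(a)] If $n\in H_0$, every game in some neighborhood of $G'_n$ has only fully revealing equilibria.
\item[(b)] If $n\notin H_0$, every neighborhood of $G'_n$ contains a nonempty open set of games with the following property. There is an equilibrium in which both senders earn strictly more than under full revelation, and $|\beta-1/2|\le\eps$ with probability at least $1-\eps$.
\end{enumerate}
\end{theorem}

For part (b) we pay both senders a small bonus on $Z_n$. After a further perturbation, sender 1 may prefer some points of $Z_n$ to others. Sender 2 disciplines her by occasionally using the translations that test the equations. Because of the bonus, only a small probability of testing is needed.

A set is \emph{semialgebraic} if it is a finite Boolean combination of polynomial inequalities with real coefficients. Equilibrium properties of finite games are typically semialgebraic in the payoffs (Blume and Zame, 1994), and so is the zero-sum criterion. Let $\mathcal F_m\subseteq\G_m$ be the set of games in which every equilibrium is fully revealing.

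\begin{corollary}\label{cor:semi}
Let $m$ be as in Theorem~\ref{thm:generic}. For every semialgebraic $S\subseteq\G_m$, the symmetric difference of $S$ and $\mathcal F_m$ contains a nonempty open set.
\end{corollary}

In particular, no such criterion is correct for almost all games or for a residual set of games.

\section{Discussion of Assumptions}

\subsection{Distance from zero-sum}

In Theorem~\ref{thm:main} the zero-sum game $(-u,u)$ depends on $\eps$. This is natural: near a fixed nonlinear zero-sum game, equilibrium information approaches full revelation (Ravindran and Cui, 2020, Proposition 4). Exact full revelation, however, stays undecidable all the way to the limit.

\begin{prop}\label{prop:fixed}
There is one nonlinear rational zero-sum game $(-u,u)$ such that, for every $\eps>0$, the following problem is undecidable. Given a rational game $(-u-c,u)$ with $0\le c\le\eps$, are all its equilibria fully revealing?
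\end{prop}

\subsection{Information technology}

Independence is essential. Suppose senders may correlate their signals arbitrarily and play pure strategies. Then the equilibrium outcomes are those supported on beliefs at which each $u_i$ equals its concave envelope (Gentzkow and Kamenica, 2017b). This condition is easy to check. In $G_n$ both envelopes are positive on $(0,1)$ while $u_1+u_2\le0$, so with correlation every $G_n$ yields full revelation.

It is also essential that the number of signals is not fixed in advance. With at most $r$ signals per sender, the existence of an equilibrium that hides information is a first-order statement about real numbers, and so is decidable (Tarski, 1951). Theorem~\ref{thm:main}(c) shows that no computable choice of $r$ reproduces the unrestricted game.

\section{Conclusion}

The effect of competition on information has a simple description when senders can correlate their experiments, and another when their payoffs are zero-sum. When both assumptions are dropped it has no effective description, even with two senders and two states. Further characterizations must therefore restrict preferences or technology.

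Our results have limits. The number of pieces $m$ is fixed but large, and games with a few actions may well be tractable. The equilibria in Theorem~\ref{thm:generic} may use infinitely many signals. Finally, Corollary~\ref{cor:semi} excludes generic criteria that are semialgebraic. We do not know whether some algorithm is correct on all games at which the answer is locally constant.

\appendix
\section{Appendix A: Proofs}

\subsection{Proof of Proposition \ref{prop:test}}

\textbf{The machine.}
A counter machine has $k$ counters with values in $\N=\{0,1,\dots\}$ and finitely many control states. Each state other than the halting state carries one instruction. The instruction either increments a counter, or tests a counter and decrements it unless it is zero. It also names the next state, which may depend on the test. Such machines compute all partial recursive functions (Minsky, 1961; Shepherdson and Sturgis, 1963).

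Fix a machine that, started with $n$ in its first counter and zeros elsewhere, simulates program $n$ on input $n$ and counts the simulated steps in a separate counter. It halts if $n\in H_0$. If $n\in H_1$, it ends in a loop that changes no counter. So its run is infinite exactly when $n\notin H_0$, its counters are bounded when $n\in H_1$, and it visits at least $T(n)$ distinct counter vectors.

Let $\one_j$ be the $j$th unit vector. For $S\subseteq\{1,\dots,k\}$, let $\N^S$ be the set of vectors in $\N^k$ that vanish outside $S$. We write the instructions as \emph{transitions} $e$, each with a source state, a target state, a displacement $d_e$ and a set $S_e$. An increment or decrement of counter $j$ has $d_e=\pm\one_j$ and $S_e=\{1,\dots,k\}$. The zero branch of a test of counter $j$ has $d_e=0$ and $S_e=\{1,\dots,k\}\setminus\{j\}$. At counter vector $z$, the machine takes the unique transition from its current state with $z+d_e\in\N^{S_e}$.

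Let $\alpha_1,\dots,\alpha_k$ be the base-$b$ logarithms of distinct primes that divide neither the numerator nor the denominator of $b$. For $z\in\Z^k$, let $\theta(z)\in[0,1)\cap\Lambda$ be the fractional part of $\sum_jz_j\alpha_j$. By unique factorization, $\theta$ is an injective homomorphism from $\Z^k$ to the circle $\R/\Z$.

To load the input, add a new initial state $q_0$ with two transitions, both with $S_e=\{1,\dots,k\}$. The transition \emph{up} has displacement $\one_1$ and returns to $q_0$. The transition \emph{go} has displacement $0$ and leads to the old initial state. Choose an open interval $I_n$, with endpoints in $\Lambda\cap(0,1)$, that contains $\theta((n+1)\one_1)$ and no $\theta(j\one_1)$ with $0\le j\le n$. Put
\[
Y_{\rm up}=[0,1]\setminus I_n,\qquad Y_{\rm go}=\{\theta(n\one_1)\},\qquad Y_e=[0,1]\ \text{ for all other }e.
\]
Call $e$ \emph{enabled} at $z$ if $z+d_e\in\N^{S_e}$ and $\theta(z+d_e)\in Y_e$. Started in state $q_0$ with zero counters, the machine has exactly one enabled transition at each step until it halts. It goes up $n$ times and then runs the simulation. Write $(q_\tau,z_\tau)$ for its configuration at time $\tau\ge0$, and $e_\tau$ for the transition that leads there when $\tau\ge1$.

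\medskip\noindent\textbf{The equations.}
The unknowns are measures $\sigma,\sigma'$ on $\{0\}$ and, for each transition $e$, a measure $f_e$ on $Y_e$ and measures $g_e,r_e$ on $[0,1]$. The equations concern their images on the circle. Let $R_z$ rotate a measure by $\theta(z)$. Put $\lambda=1/(2k)$ and $A_e=\lambda\sum_{j\in S_e}R_{\one_j}$, so that $|A_e\nu|\le|\nu|/2$. Let $F_q$ be the sum of $f_e$ over transitions with target $q$, plus $\sigma/2$ if $q=q_0$. We require
\begin{align}
\sigma'&=\sigma,\label{eq:seed}\\
f_e+g_e+r_e&=\sigma+A_e(f_e+g_e)&&\text{for each transition }e,\label{eq:guard}\\
\sum_{e\text{ from }q}R_{-d_e}f_e&=\lambda F_q&&\text{for each control state }q.\label{eq:flow}
\end{align}

\begin{lemma}\label{lem:system}
\begin{enumerate}
\item In any solution, each unknown has mass at most $2|\sigma|$.
\item If there is a nonzero solution, the run is infinite. Moreover, in that solution $f_{e_\tau}$ has an atom at $\theta(z_\tau)$ for every $\tau\ge1$.
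\item If the run is infinite, there is a nonzero solution. It can be chosen with finite support if the counters are bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $h_e=f_e+g_e$. Taking masses in \eqref{eq:guard} gives $|h_e|/2+|r_e|\le|\sigma|$, which proves (1).

For (2), note that $\sigma\ne0$ by (1). Iterating $h_e\le\sigma+A_eh_e$ gives $h_e\le\sum_{i\ge0}A_e^i\sigma$, since the remainder has vanishing mass. So $f_e$ is concentrated on $\theta(\N^{S_e})$.

The measure $F_{q_0}$ has an atom at $\theta(z_0)=0$. Suppose $F_{q_\tau}$ has an atom at $\theta(z_\tau)$. By \eqref{eq:flow}, there is a transition $e$ from $q_\tau$ such that $f_e$ has an atom at $\theta(z_\tau+d_e)$. Since $\theta$ is injective, $z_\tau+d_e\in\N^{S_e}$. Since $f_e$ lives on $Y_e$, the transition is enabled. So the machine has not halted, $e=e_{\tau+1}$, and $F_{q_{\tau+1}}$ has an atom at $\theta(z_{\tau+1})$. Induction proves (2).

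For (3), let $\bar z=\sup_\tau\|z_\tau\|_1\le\infty$ and set
\[
\sigma=\sigma'=\delta_0,\qquad
f_e=\frac12\sum_{\tau\ge1:\,e_\tau=e}\lambda^\tau\delta_{\theta(z_\tau)},\qquad
h_e=\sum_{0\le i\le\bar z}A_e^i\sigma,\qquad
r_e=A_e^{\bar z+1}\sigma,
\]
with $r_e=0$ if $\bar z=\infty$. Both sides of \eqref{eq:flow} equal $\frac12\sum_{\tau\ge0:\,q_\tau=q}\lambda^{\tau+1}\delta_{\theta(z_\tau)}$, and $h_e+r_e=\sigma+A_eh_e$. It remains to check that $g_e=h_e-f_e$ is nonnegative. If $f_e$ has an atom at $\theta(z)$, then $z\in\N^{S_e}$ and $\|z\|_1\le\bar z$, so $h_e$ has mass at least $\lambda^{\|z\|_1}$ there. The run cannot reach $z$ before time $\|z\|_1$. Hence $f_e$ has mass at most $\frac12\sum_{\tau\ge\|z\|_1}\lambda^\tau\le\lambda^{\|z\|_1}$ there. If $\bar z<\infty$, all supports are finite.
\end{proof}

\noindent\textbf{The set $Z_n$.}
List the unknowns as $\nu_1=\sigma,\ \nu_2=\sigma',\ \nu_3,\dots,\nu_N$, and let $Y_l\subseteq[0,1]$ be the set on which $\nu_l$ lives. List the equations, together with their negatives, as
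\[
E_j:=\sum_{l,z}\gamma_{jlz}R_z\nu_l=0,\qquad j=1,\dots,J.
\]
Scale them so that the coefficients are rational and $\sum_{l,z}|\gamma_{jlz}|\le1/(2N)$. Neither $N$, $J$ nor the coefficients depend on $n$ or $b$. Put
\[
a_1=0,\quad a_2=10,\quad a_l=20l\ \ (l\ge3),\qquad B=20(N+1),\qquad D=(J+2)B,
\]
and let $Z_n=\bigcup_l(a_l+Y_l)\subseteq[0,B-19]$. A measure $\mu$ on $Z_n$ is the same thing as a list $(\nu_l)$, with $\nu_l$ placed at $a_l+Y_l$.

\medskip\noindent\textbf{The function $V$.}
Let $\xi=\theta(\one_1)$, which is irrational. Let $\phi$ be the 1-periodic polygonal function that interpolates the values $0,1,0$ at $0,\xi,1$. No Fourier coefficient of $\phi$ vanishes. The mean of $\phi$ is positive, so consider a frequency $h\ne0$. On each piece we have $\phi''=(\ln b)\phi'$. Thus, as a distribution on the circle, $\phi''-(\ln b)\phi'$ consists of point masses at $0$ and $\xi$. They sum to zero, and the one at $0$ is positive. So the $h$th coefficient of $\phi$ is a nonzero multiple of $1-e^{-2\pi ih\xi}\ne0$.

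Put $\psi_{jl}(s)=\sum_z\gamma_{jlz}\,\phi(s+\theta(z))$. This function is polygonal and 1-periodic, with $|\psi_{jl}|\le1/(2N)$, and
\begin{equation}\label{eq:psi}
\sum_l\int\psi_{jl}(x+y)\,d\nu_l(y)=\int\phi(x+y)\,dE_j(y).
\end{equation}
For each pair $(j,l)$, define a closed \emph{core} and an open \emph{window} by translating the following intervals by $jB+a_l$:
\[
\begin{array}{lll}
l\le2:&\text{core }[0,1],&\text{window }(-1,2);\\[2pt]
l\ge3:&\text{core }[-1,3],&\text{window }(-2,4).
\end{array}
\]
The windows are disjoint and lie in $(B-1,(J+1)B-16)$. On window $(j,l)$, let $V=\min(\psi_{jl},\chi)$, where $\chi$ equals $1$ on the core and is interpolated to $-1$ at the ends of the window. On the rest of $[1,D-1]$, let $V=-1$. Let $V=0$ outside $(0,D)$, and interpolate on $[0,1]$ and $[D-1,D]$.

Then $V$ is polygonal and $-1\le V\le1/(2N)$. It equals $\psi_{jl}$ on each core, is at most $\psi_{jl}$ on each window, and is nonpositive off the windows. It is positive somewhere, because for $E_j$ proportional to $\sigma'-\sigma$ with a positive factor, $\psi_{j2}$ is a positive multiple of $\phi$.

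\begin{lemma}\label{lem:pass}
A measure $\mu$ on $Z_n$ passes $V$ if and only if $(\nu_l)$ solves \eqref{eq:seed}--\eqref{eq:flow}.
\end{lemma}

\begin{proof}
Write $W(x)=\int V(x+s)\,d\mu(s)$. Suppose $\mu$ passes $V$. For $x\in jB+[0,1]$, each set $x+a_l+Y_l$ lies in core $(j,l)$. By periodicity, $W(x)$ equals \eqref{eq:psi}. So $\int\phi(x+y)\,dE_j(y)\le0$ over a full period. The same holds for $-E_j$, so this integral vanishes for all $x$. As $\phi$ has no zero Fourier coefficient, the signed measure $E_j$ is zero.

Conversely, suppose the equations hold, and fix $x$. If $x+Z_n$ meets no window, then $W(x)\le0$. Otherwise $18<x<(J+1)B-16$, so both $x$ and $x+10$ lie in $[1,D-1]$. There are two cases.

If $x$ or $x+10$ lies outside the windows, then an atom of mass $|\sigma|$ lands where $V=-1$. Lemma~\ref{lem:system}(1) gives $|\mu|\le2N|\sigma|$, so $W(x)\le-|\sigma|+|\mu|/(2N)\le0$.

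If both lie in windows, the two base points $jB+a_l$ differ by more than $4$ and less than $16$. Distinct base points differ by at least $20$, except for the pairs $jB+a_1$ and $jB+a_2$. Hence $x\in jB+(-1,2)$ for some $j$. Then each $x+a_l+Y_l$ lies in window $(j,l)$, so $W(x)$ is at most \eqref{eq:psi}, which is zero.
\end{proof}

Parts (a)--(c) of Proposition~\ref{prop:test} follow from Lemmas~\ref{lem:system} and~\ref{lem:pass} and the injectivity of $\theta$. Part (d) follows from the choice of the $a_l$ and from $|\mu|\le2N|\sigma|=2N|\sigma'|$. Only $Y_{\rm up}$ and $Y_{\rm go}$ depend on $n$, and they have four endpoints and one endpoint respectively. All endpoints $s$ have rational $b^s$ and can be computed exactly. \qed

\subsection{Proof of Theorem \ref{thm:main}}

\textbf{Loss functions.}
Let $Z$ be a finite union of points and closed intervals with endpoints in $\Lambda$, and let $s_0$ be an integer with $Z\subseteq[-s_0+2,\infty)$. At each endpoint of $Z$, on each side where $Z$ does not continue, attach a \emph{ramp}. This is an interval of length at most $1$ whose far end is in $\Lambda$. Choose the ramps short enough that they meet each other and $Z$ only at their points of attachment. The \emph{loss function} $P$ of $(Z,s_0)$ is zero on $Z$ and is interpolated from $0$ to $1$ along each ramp. It equals $1$ elsewhere on $[-s_0,\infty)$, and $b^{s+s_0}$ on $(-\infty,-s_0]$. It is polygonal, satisfies $0\le P\le1$, and vanishes exactly on $Z$.

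\medskip\noindent\textbf{The game.}
Let $L=\lceil2/\eps\rceil$, and choose a rational $b>1$ with $b^{5DL}\le1+\eps$. Take $V$ and $Z_n$ from Proposition~\ref{prop:test}. Put
\[
Z=\bigcup_{p=-L}^{L}(Z_n+4Dp),\qquad v(s)=V(s+(4L+2)D),
\]
and let $P$ be the loss function of $(Z,14DL)$. Define
\[
v_1=-v-P/L,\qquad v_2=v.
\]
By \eqref{eq:payoff}, this is a rational game $(-u-c_n,u)$, in which $u$ and the number of breakpoints do not depend on $n$. Since $v$ vanishes on $[0,\infty)$ and $\max|v|=1$, we have $\max|u|\ge1/2$. Also $0\le c_n\le1/L\le\eps/2$. Dividing both utilities by $\max|u|$ gives the stated normalization and does not affect equilibria.

\medskip\noindent\textbf{Parts (a) and (c).}
Suppose $(\mu_1,\mu_2)$ is an equilibrium with $\mu=\mu_1*\mu_2\ne0$. By Lemma~\ref{lem:eq}, $\mu$ is concentrated on $Z$ and passes $V$. Different copies $Z_n+4Dp$ are at least $3D$ apart, and $V$ vanishes outside an interval of length $D$. So, for each translation, at most one copy contributes to the integral of $V$. The restriction of $\mu$ to each copy therefore passes $V$, and at least one restriction is nonzero. By Proposition~\ref{prop:test}, $n\notin H_0$ and $\mu$ has at least $T(n)$ atoms.

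\medskip\noindent\textbf{Part (b).}
Let $\mu^*$ be a probability measure on $Z_n$ that passes $V$, with finite support if $n\in H_1$. Define $y\in[0,D]$ by $b^y=\int b^s\,d\mu^*$. Let $\pi_+$ and $\pi_-$ be uniform on $\{4Dp:1\le p\le L\}$ and $\{-4Dp:1\le p\le L\}$. Then
\[
b^y\int b^t\,d\pi_-<1<b^y\int b^t\,d\pi_+,
\]
so some mixture $\pi$ of the two satisfies $b^y\int b^t\,d\pi=1$. Let $\mu_1$ be $\mu^*$ translated by $-y$, and let $\mu_2$ be $\pi$ translated by $y$. Both constraints defining $\K$ hold with equality for both measures, so neither experiment ever reveals the state. The total score lies in $Z\subseteq[-5DL,5DL]$, and hence $|\beta-1/2|\le\eps$.

We verify Lemma~\ref{lem:eq}. Condition (1) holds, and $\mu_1$ passes $v_2$. To see that $\mu_2$ passes $v_1$, translate its atoms by any $x$. If none lands where $v\ne0$, the integral of $v_1$ is nonpositive. Otherwise exactly one does. That atom has mass at most $1/L$, so $-v$ contributes at most $1/L$. In this case all the translated atoms lie in $[2D,3D]+4D\Z$ and are at least $-(12L+2)D\ge-14DL$. Since $Z\subseteq[0,D]+4D\Z$, we have $P=1$ at all of them. The loss therefore contributes $-1/L$, and the integral is again nonpositive. \qed

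\subsection{Proofs of Propositions \ref{prop:comp} and \ref{prop:fixed}}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Let $I=[-(4L+2)D,-(4L+1)D]$, which lies strictly to the left of $Z$. Both $v_1$ and $v_2$ are nonpositive off $I$ and positive somewhere on $I$. A monopolist $i$ maximizes $\int v_i\,d\mu$ over $\K$. Every probability measure on $I$ is in $\K$. So the optimal measures are exactly the probability measures concentrated on the maximizers of $v_i$, which lie in $I$. They are nonzero, so full revelation is strictly more informative.

Let $\beta_I$ be the posterior at the right end of $I$. Under a monopoly experiment the posterior avoids $(\beta_I,1)$, whereas in the equilibrium of part (b) it always lies in $(\beta_I,1)$. A convex function lies below its chord over $[\beta_I,1]$ on that interval, and above the chord's extension elsewhere. Both posteriors have mean $1/2$. So the monopoly posterior is a mean-preserving spread of the equilibrium posterior, and the two distributions differ.
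\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
Repeat the construction of Theorem~\ref{thm:main} with $b=2$ and $v(s)=V(s+2D)$. Now $u$ does not depend on $\eps$. The function $v$ still vanishes outside $[2D,3D]+4D\Z$ and outside $[-(4L+2)D,0]$. Hence the proofs of (a) and (b) apply, except for the bound on $|\beta-1/2|$. So all equilibria are fully revealing if and only if $n\in H_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:generic}}

Choose a rational $b>1$ with $b^{8D}\le1+\eps$. Put
\[
Z=Z_n-D\subseteq[-D,-1],\qquad v(s)=V(s+5D),\qquad X=[-6D,-2D],
\]
and let $P$ be the loss function of $(Z,9D)$. The game $G'_n$ is defined by
\[
v_1=-v-2P,\qquad v_2=v.
\]
Its breakpoints are those of $v$ and $P$, and their number $m$ does not depend on $n$. We record two facts about a score $s$ within distance $1$ of $Z$. If $t\in X$, then $P(s+t)=1$. If $t\notin X$, then $v(s+t)=0$.

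\medskip\noindent\textbf{Part (a).}
Let $n\in H_0$. Suppose games $(\tilde v_1,\tilde v_2)$ converge to $G'_n$ in $\G_m$, and each has an equilibrium with $\mu=\mu_1*\mu_2\ne0$. Put $w(s)=\min(1,b^s)$ and $\Delta=\int w\,d\mu>0$. Convergence in $\G_m$ gives $|\tilde v_i-v_i|\le\rho w$ with $\rho\to0$. Equilibrium payoffs are nonnegative, so
\[
0\le U_2\le U_1+U_2\le\rho\Delta-\int P\,d\mu.
\]
Thus $\int P\,d\mu\le\rho\Delta$ and $U_2\le\rho\Delta$. Sender 2 can translate $\mu_2$ by $x$ and multiply it by $\min(1,b^{-x})$. This deviation is unprofitable, and $w(x+s)\le\max(1,b^x)\,w(s)$. Hence
\[
\int v(x+s)\,d\mu(s)\le3\rho\Delta\max(1,b^x)\qquad\text{for every }x.
\]
The ratio $P/w$ is bounded away from zero outside any neighborhood of $Z$. So a subsequence of the probability measures $w\mu/\Delta$ converges weakly to a probability measure $\pi$ on $Z$. Since $v(x+\cdot)/w$ is bounded and continuous, the nonzero measure $\pi/w$ passes $v$. This contradicts Proposition~\ref{prop:test}(a).

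\medskip\noindent\textbf{Part (b).}
Let $n\notin H_0$, and let $\mu^*$ be a probability measure on $Z$ that passes $v$. Call the isolated points $\zeta_1=-D$ and $\zeta_2=-D+10$ of $Z$ the \emph{anchors}. There is $\eta_0\in(0,1)$ with the following property:
\begin{quote}
$(*)$\quad If a probability measure $\mu$ is concentrated within $\eta_0$ of $Z$, and $\int v(t+s)\,d\mu(s)\le\eta_0$ for all $t\in X$, then $\mu$ has mass at least $1/(2D)$ within distance $1$ of each anchor.
\end{quote}
Otherwise a weak limit of counterexamples would be a probability measure on $Z$ that passes $v$ and violates Proposition~\ref{prop:test}(d).

Let $Q=1-P$ on $[-9D,\infty)$ and $Q=0$ elsewhere. For $0<\eta<\eta_0/2$, let $G^\eta$ be the game $(v_1+\eta Q,\ v_2+\eta Q)$. It has the same breakpoints as $G'_n$ and tends to $G'_n$ as $\eta\to0$. It suffices to fix $\eta$ and show that every game $\tilde G=(\tilde v_1,\tilde v_2)$ close enough to $G^\eta$ has the required equilibrium.

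Below, $o(1)$ denotes a quantity that tends to zero, uniformly in scores, as $\tilde G\to G^\eta$. The positive constants $c,C$ may change from line to line and may depend on $n$ and $\eta$, but not on $\tilde G$. The endpoints of $Z$ and of the ramps are breakpoints, so they have counterparts in $\tilde G$. These define a set $\tilde Z$ with its own ramps and anchors. The coefficients of each piece differ from those in $G^\eta$ by $o(1)$. In particular, each $\tilde v_i$ is bounded by $C$ and is $C$-Lipschitz. On $\tilde Z$ it equals $\eta+o(1)$ and has slope $o(1)$. Along each ramp it falls away from $\tilde Z$ at rate at least $c$.

\medskip\noindent\emph{Step 1: a restricted game.}
Let sender 1 choose $s\in\tilde Z$ and sender 2 choose $t\in\{0\}\cup X$, with payoffs $\tilde v_i(s+t)$. The action sets are compact and payoffs are continuous, so there is a mixed equilibrium $(\mu_1,\mu_2)$ (Glicksberg, 1952). Both are probability measures on $(-\infty,0]$, so both lie in $\K$. Write
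\[
W_1(s)=\int\tilde v_1(s+t)\,d\mu_2(t),\qquad W_2(t)=\int\tilde v_2(s+t)\,d\mu_1(s),\qquad \kappa=\mu_2(X).
\]

We claim that $\kappa=o(1)$. On $\tilde Z+X$ we have $\tilde v_2=v+o(1)$ and $\tilde v_1=-\tilde v_2-2+o(1)$. For $\mu_2$-almost every $t$ we have $W_2(t)\ge W_2(0)=\eta+o(1)$. So sender 1's payoff is at most
\[
(1-\kappa)\eta-\kappa(\eta+2)+o(1).
\]
She could instead play $\mu^*$, with each point moved by $o(1)$ into $\tilde Z$. Since $\mu^*$ passes $v$, this yields at least $(1-\kappa)\eta-2\kappa+o(1)$. Hence $\kappa\eta\le o(1)$, as claimed.

It follows that both payoffs are $\eta+o(1)$. Also, $\mu_2$ has an atom at $0$, so $W_2(t)\le W_2(0)=\eta+o(1)$ for all $t\in X$. By $(*)$, $\mu_1$ gives each anchor of $\tilde Z$ mass at least $1/(2D)$.

\medskip\noindent\emph{Step 2: sender 1 gains nothing outside $\tilde Z$.}
Fix $r>0$ less than half the length of the shortest ramp of $Z$. If $s\notin\tilde Z$ is within $r$ of $\tilde Z$, then $s$ lies on a ramp attached at some $s'\in\tilde Z$, and
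\[
W_1(s)-W_1(s')\le-\big((1-\kappa)c-\kappa C\big)|s-s'|\le0.
\]
If $s$ is farther than $r$ from $\tilde Z$, then $v_1(s)+\eta Q(s)\le\eta-c$. So $W_1(s)\le\eta-c+o(1)$, which is below her payoff.

\medskip\noindent\emph{Step 3: sender 2 gains nothing outside $\{0\}\cup X$.}
Let $|t|\le r$. For every $s\in\tilde Z$ we have $\tilde v_2(s+t)-\tilde v_2(s)\le o(1)|t|$. If $s$ is an anchor, this difference is at most $-c|t|$. Therefore
\[
W_2(t)-W_2(0)\le\big(o(1)-c/(2D)\big)|t|\le0.
\]
Now let $|t|>r$ and $t\notin X$. Then $\tilde v_2(s+t)=\eta Q(s+t)+o(1)$ for $s\in\tilde Z$. The function $t\mapsto\min_{j=1,2}Q(\zeta_j+t)$ is continuous and has compact support. By Proposition~\ref{prop:test}(d), it equals $1$ only at $t=0$. So it is at most $1-c$ for $|t|\ge r$, and
\[
W_2(t)\le\eta-\eta c/(2D)+o(1)<W_2(0).
\]

By Steps 2 and 3, each $\mu_i$ is a probability measure concentrated on global maximizers of $W_i$, and the maximum is positive. Every strategy in $\K$ has mass at most $1$. So $(\mu_1,\mu_2)$ is an equilibrium of $\tilde G$, with $U_i=\eta/2+o(1)>0$. Finite total scores lie in $[-8D,0]$, where $|\beta-1/2|\le\eps$. They occur with probability $1$ in state 0, and with probability at least $b^{-8D}\ge1-\eps$ in state 1. \qed

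\subsection{Proof of Corollary \ref{cor:semi}}

Suppose the symmetric difference of $S$ and $\mathcal F_m$ has empty interior. Let $\mathcal C$ be the closure of the interior of $\G_m\setminus S$. We claim that
\begin{equation}\label{eq:closure}
G'_n\notin\mathcal C\quad\Longleftrightarrow\quad n\in H_0.
\end{equation}
If $n\in H_0$, a neighborhood of $G'_n$ lies in $\mathcal F_m$. Its part outside $S$ has empty interior, so $G'_n\notin\mathcal C$. If $n\notin H_0$, there are open balls disjoint from $\mathcal F_m$ arbitrarily near $G'_n$. The intersection of $S$ with such a ball is semialgebraic with empty interior, and hence nowhere dense. So the ball meets the interior of $\G_m\setminus S$, and $G'_n\in\mathcal C$.

If $S$ has rational coefficients, Tarski's algorithm decides the left side of \eqref{eq:closure}. This is a contradiction.

For real coefficients we use a standard diagonal argument. Treat the coefficients as a parameter $a\in\R^d$, which gives a semialgebraic family $\mathcal C_a$ containing $\mathcal C$. By quantifier elimination, whether $G\in\mathcal C_a$ depends only on the signs of a fixed list of polynomials in $(G,a)$. For any $h$ games, the number of membership patterns in $\{0,1\}^h$ obtained as $a$ varies is therefore $O(h^d)$ (Basu, Pollack and Roy, 2006, Chapter 7). Here $1$ denotes membership. Fix $h$ so large that this bound is below $2^h$.

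Given $n_1,\dots,n_h$, Tarski's algorithm finds a pattern that $G'_{n_1},\dots,G'_{n_h}$ do not realize for any $a$. By Kleene's recursion theorem, there are programs $n_1,\dots,n_h$ such that program $n_j$, on every input, performs this computation for $(n_1,\dots,n_h)$ and outputs the $j$th entry of the pattern. That entry is $0$ exactly when $n_j\in H_0$. By \eqref{eq:closure}, the set $\mathcal C$ realizes the excluded pattern, a contradiction. \qed

\end{document}
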